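# The sharp modulus of continuity for smooth approximation under $(p,q)$-growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö and Ok proved density of smooth functions and absence of the Lavrentiev gap for radial, doubling integrands of $(p,q)$-growth, $p>n$, that are Hölder continuous in $x$ with exponent $\kappa=(q-p)\frac{n-1}{p-1}$. This exponent is optimal, but the modulus $r^\kappa$ is not. We show that every modulus $\omega$ with
$$\int_0^1\Big(\frac{r^\kappa}{\omega(r)}\Big)^{\frac{p-1}{p(q-1)}}\frac{dr}{r}=\infty$$
suffices, and that this condition is necessary already for double phase integrands. For convex integrands we also remove the radial structure and the doubling condition. We obtain corresponding results for $p\le n$.

## 1. Introduction

Throughout, $n\ge2$, $1<p<q<\infty$, and competitors are scalar. We consider $\mathcal F(u)=\int_\Omega F(x,\nabla u)\,dx$, where $F\ge0$ and
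$$L^{-1}|\xi|^p-L\le F(x,\xi)\le L(1+|\xi|^q).\tag{G}$$
The model is the double phase integrand $H(x,\xi)=|\xi|^p+a(x)|\xi|^q$. For $g\in W^{1,q}(\Omega)$, there is *no Lavrentiev gap* if
$$\inf_{g+W^{1,p}_0(\Omega)}\mathcal F=\inf_{g+W^{1,q}_0(\Omega)}\mathcal F=\inf_{g+C_c^\infty(\Omega)}\mathcal F.\tag{1}$$

### Previous results

The usual hypothesis on the $x$-dependence is
$$|F(x,\xi)-F(y,\xi)|\le L|x-y|^\alpha(1+|\xi|^q).\tag{2}$$
Following Zhikov [12], Balci, Diening and Surnachev [2] constructed double phase integrands satisfying (2) for which smooth functions are not dense, whenever $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$. For radial doubling integrands, Bulíček, Gwiazda and Skrzeczkowski [9] excluded the gap when $q\le p+\alpha\max\{1,\frac pn\}$.

The best result for $p>n$ is the main theorem of Hästö and Ok [10]. It gives density and (1) for radial doubling integrands, not necessarily convex, that satisfy (G) and (2) with $q\le p+\alpha\frac{p-1}{n-1}$.

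Convex non-radial integrands are treated in [6, 8, 11] under local balance conditions, in general involving the convex envelope of $\inf_{y\in B}F(y,\cdot)$. In the double phase scale these give $q\le p+\alpha\frac pn$, or $q\le p+\alpha$ under additional structure. Koch, Ruf and Schäffner [11] remark that structure conditions beyond Hölder continuity seem unavoidable.

Other classes of double phase weights are studied in [1, 5, 7], and phases that differ only by logarithms in [3, 4].

### New results

Define
$$(\kappa,\theta)=\begin{cases}\big(q-p,\ q\big),&p<n,\\[2pt] \Big((q-p)\dfrac{n-1}{p-1},\ \dfrac{p(q-1)}{p-1}\Big),&p\ge n.\end{cases}$$
A *gauge* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We replace (2) by the two conditions
$$F(x,\xi)\le L\big(1+F(y,\xi)+\omega(|x-y|)|\xi|^q\big)\quad\text{for all }x,y,\xi,\tag{M}$$
$$\int_0^1\Big(\frac{r^\kappa}{\omega(r)}\Big)^{1/\theta}\frac{dr}r=\infty.\tag{D}$$
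The one-sided form of (M) is modelled on [7]. Under (G), condition (2) implies (M) with $\omega(r)=r^\alpha$. For this gauge, (D) means $\alpha\ge\kappa$, that is, $q\le p+\alpha\max\{1,\frac{p-1}{n-1}\}$. In all hypotheses a null set of points may be discarded.

Call $\Omega\subset\mathbb R^n$ *admissible* if it is bounded and open and, when $p\le n$, has Lipschitz boundary.

**Theorem 1.** *Let $\Omega$ be admissible. Let $F:\Omega\times\mathbb R^n\to[0,\infty)$ be measurable in $x$, convex in $\xi$, and satisfy (G). Assume one of the following:*

- *(a) $p\ge n$, and (M) and (D) hold;*
- *(b) $p<n$, (M) and (D) hold, and $F(x,\xi)$ depends only on $x$ and $|\xi|$;*
- *(c) $p<n$, and (2) holds with $\alpha=q-p$.*

*Let $g\in W^{1,q}(\Omega)$, and let $u\in g+W_0^{1,p}(\Omega)$ satisfy $\mathcal F(u)<\infty$. Then there are $v_k\in g+C_c^\infty(\Omega)$ with $v_k\to u$ in $W^{1,p}(\Omega)$ and $F(\cdot,\nabla v_k)\to F(\cdot,\nabla u)$ in $L^1(\Omega)$. In particular, (1) holds.*

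By (a) and (c), convexity, (G) and (2) alone exclude the gap in the whole optimal range $q\le p+\alpha\max\{1,\frac{p-1}{n-1}\}$.

Next we treat the class used in [10]. A *doubling weak $\Phi$-function* is a function $\Phi:\mathbb R^n\times[0,\infty)\to[0,\infty)$, nondecreasing in $t$, such that $\Phi(\cdot,|f|)$ is measurable for measurable $f$, and
$$\Phi(x,\tau t)\le L\tau\,\Phi(x,t)\quad(0\le\tau\le1),\qquad \Phi(x,2t)\le L\,\Phi(x,t).$$
Neither convexity nor continuity is assumed.

**Theorem 2.** *Let $\Phi$ be a doubling weak $\Phi$-function such that $\Phi(x,|\xi|)$ satisfies (G) and (M), and assume (D).*

*(i) If $u\in W^{1,p}(\mathbb R^n)$ and $\int\Phi(x,|\nabla u|)\,dx<\infty$, there are $v_k\in C_c^\infty(\mathbb R^n)$ with*
$$\|u-v_k\|_{W^{1,p}(\mathbb R^n)}+\int_{\mathbb R^n}\Phi(x,|\nabla u-\nabla v_k|)\,dx\to0.\tag{3}$$
*If $u\in W_0^{1,p}(\Omega)$ with $\Omega$ admissible, one can take $v_k\in C_c^\infty(\Omega)$.*

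*(ii) For admissible $\Omega$ and $g\in W^{1,q}(\Omega)$, (1) holds for the integrand $\Phi(x,|\xi|)$.*

The density and Lavrentiev theorems of [10] for $(p,q)$-growth are the case $p>n$, $\omega(r)=r^\alpha$. (Their case $q=p$ follows by increasing $q$ slightly.) Condition (D) cannot be weakened.

**Theorem 3.** *Let $\omega$ be a gauge with $\omega(2r)\le C\omega(r)$ for which (D) fails. If $p=n$, assume also that $\omega(r)/r^\kappa$ is monotone near $0$. Then there is a closed set $Z\subset\mathbb R^n$ such that, for*
$$a(x)=\omega(\min\{1,\operatorname{dist}(x,Z)\}),\qquad\Phi(x,t)=t^p+a(x)t^q,$$
*the following hold. The first equality in (1) fails for a cylinder $\Omega$ and a Lipschitz datum $g$. Moreover, some compactly supported function of finite energy admits no approximation (3).*

This integrand satisfies (G) and (M). If $\omega$ is subadditive, then also $|a(x)-a(y)|\le\omega(|x-y|)$. Theorems 2 and 3 therefore give an exact criterion.

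**Corollary 4.** *Let $\omega$ be a subadditive gauge, with $\omega(r)/r^\kappa$ monotone near $0$ if $p=n$. The following are equivalent:*

1. *Density in the sense of (3) holds for $H$, for every bounded $a\ge0$ with modulus of continuity $\omega$.*
2. *For every such $a$, (1) holds for all admissible $\Omega$ and all $g\in W^{1,q}(\Omega)$.*
3. *Condition (D) holds.*

For $\omega(r)=r^\kappa\log^\beta(1/r)$ near $0$, condition (D) reads $\beta\le\theta$, whereas [9, 10] require $\beta\le0$. For example, let $n=2$, $p=3$, $q=4$. Then [10] needs $a\in C^{0,1/2}$. We allow the modulus $r^{1/2}\log^{9/2}(1/r)$, and $9/2$ cannot be increased.

We do not decide whether (D) suffices for non-radial integrands when $p<n$.

### Method

We use duality with divergence-free fields, which goes back to Zhikov in this subject [12, 13]. He also found a sufficient condition of divergent-integral type for variable exponents [13].

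From [10], where it is credited to Giacomini and Trebeschi, we take the idea of flattening a small set of *values* of a function. Here we flatten after mollifying, and we choose the mollification radius according to the distribution of the gradient. Duality means that one good sequence of radii is enough, and (D) provides it.

The counterexamples use the geometry of [2], with Cantor sets of variable ratio in the spirit of [4].

We write $q'=q/(q-1)$ and $M$ for the Hardy–Littlewood maximal operator. We use Scheffé's lemma in this form: if $0\le f_k\to f$ in measure and $\limsup\int f_k\le\int f<\infty$, then $f_k\to f$ in $L^1$.

## 2. Testing divergence-free fields

**Proposition 5.** *Let $\Omega$ and $F$ be as in Theorem 1. Let $b\in L^1(\Omega;\mathbb R^n)$ be divergence-free in the sense of distributions. Suppose that for some $h\in L^1(\Omega)$,*
$$b(x)\cdot\xi\le h(x)+F(x,\xi)\quad\text{for a.e. }x\text{ and all }\xi.\tag{4}$$
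*If $w\in W^{1,p}_0(\Omega)$ and $\mathcal F(w)<\infty$, then $b\cdot\nabla w\in L^1(\Omega)$ and $\int_\Omega b\cdot\nabla w\,dx\ge0$.*

*Proof.* By (4), $(b\cdot\nabla w)_+$ is integrable, so only the inequality needs proof.

Replace $F$ by $(F-L)_+$ and $h$ by $|h|+L+1$. The hypotheses persist with a new $L$, and now
$$h\ge1,\qquad F(x,0)=0,\qquad F(x,\tau\xi)\le\tau F(x,\xi)\quad(0\le\tau\le1).$$
Extend $w$ by zero to $\mathbb R^n$.

**Step 0: reductions.** The truncations
$$w^{(i)}=\operatorname{sgn}(w)\big(\min\{|w|,i\}-1/i\big)_+\tag{5}$$
have gradients $\chi_{\{1/i<|w|<i\}}\nabla w$. By monotone convergence for the positive and negative parts of $b\cdot\nabla w^{(i)}$, it suffices to treat $w^{(i)}$. So we may assume that $w$ is bounded. If $p>n$, the original $w$ is continuous and vanishes outside $\Omega$, so we may also assume $\operatorname{supp}w\Subset\Omega$.

If $p\le n$, take a finite smooth partition of unity $(\zeta_l)$ on $\overline\Omega$, with each $\zeta_l$ supported in $\Omega$ or in a Lipschitz boundary chart. By convexity,
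$$F\big(x,\tfrac12\nabla(\zeta_lw)\big)\le\tfrac12F(x,\nabla w)+\tfrac12F(x,w\nabla\zeta_l)\in L^1(\Omega).$$
So it suffices to treat each $\frac12\zeta_lw$.

In all cases we may thus assume that there are a closed ball $P\subset B_1(0)$ and $r_*>0$ with
$$\operatorname{supp}w+rP\subset\Omega\qquad(0<r\le r_*).$$
In a boundary chart, $P$ is a small ball centred at half the inward unit vector of the chart.

Fix a smooth probability density $\eta$ supported in $P$, and let $\eta_r=r^{-n}\eta(\cdot/r)$. Put
$$w_r=\eta_r*w,\qquad m_r=\eta_r*|\nabla w|,\qquad f=F(\cdot,\nabla w),$$
with $f$ extended by zero. Then $|\nabla w_r|\le m_r$, and $w_r\in C_c^\infty(\Omega)$ for $r\le r_*$.

It is enough to find Lipschitz functions $v_k$ with compact support in $\Omega$, and functions $U_k$, such that
$$\nabla v_k\to\nabla w\ \text{ in }L^p,\qquad b\cdot\nabla v_k\le U_k,\qquad U_k\to U\ \text{ in }L^1(\Omega).\tag{6}$$
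Indeed, $\int b\cdot\nabla v_k=0$. Fatou's lemma for $U_k-b\cdot\nabla v_k\ge0$, along an a.e. convergent subsequence, then gives $\int(U-b\cdot\nabla w)\le\int U$.

Steps 1–4 prove (6) in cases (a) and (b). Step 5 treats (c).

**Step 1: a pointwise bound.** Let $x$ be a point where (4) holds, and let $y\in\Omega$, $|x-y|\le r$, $\xi\ne0$ and $0<\tau\le1$. Applying (4) and (M) to $\tau\xi$ gives
$$\tau\,b(x)\cdot\xi\le h(x)+L+L\tau F(y,\xi)+L\omega(r)\tau^q|\xi|^q.$$
Choose $\tau=\min\{1,(h(x)/\omega(r))^{1/q}|\xi|^{-1}\}$. The last term is then at most $Lh(x)$. Set
$$K=1+2L,\qquad\sigma_r=\omega(r)^{1/q}h^{1/q'}.$$
Dividing by $\tau$, we obtain
$$b(x)\cdot\xi\le K\big(h(x)+F(y,\xi)+\sigma_r(x)|\xi|\big),\tag{7}$$
which also holds for $\xi=0$.

Take $\xi=\nabla w(y)$ and integrate against $\eta_r(x-y)\,dy$. Since $\nabla w=0$ a.e. outside $\Omega$,
$$b\cdot\nabla w_r\le K(h+\eta_r*f+\sigma_rm_r)\quad\text{a.e. in }\Omega.\tag{8}$$

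If $F$ is radial, take instead $\xi$ of length $|\nabla w(y)|$ in the direction of $b(x)$. Then (7) gives
$$(|b(x)|-K\sigma_r(x))_+|\nabla w(y)|\le K(h(x)+f(y)).$$
Integrate in $y$ as before, and use $b\cdot\nabla w_r\le(|b|-K\sigma_r)_+m_r+K\sigma_r|\nabla w_r|$. This yields
$$b\cdot\nabla w_r\le K(h+\eta_r*f+\sigma_r|\nabla w_r|).\tag{9}$$

**Step 2: good scales.** On $\Omega$, let $m=h^{1/p}+|\nabla w|+\sup_{r>0}m_r$. By the maximal theorem, $m\in L^p(\Omega)$. For $j\ge0$ put
$$\lambda_j=2^j,\qquad s=\min\Big\{\frac{q-p}q,\frac pq,\frac{p-1}2\Big\},\qquad e_j=\int_\Omega m^p\min\Big\{\frac m{\lambda_j},\frac{\lambda_j}m\Big\}^sdx.$$
Then $e_j>0$ and
$$\sum_je_j\le C\int_\Omega m^p<\infty,\qquad 2^{-s}\le\frac{e_{j+1}}{e_j}\le2^s.\tag{10}$$
We have $h^{1/q'}\le m^{p/q'}$ and the identity
$$m^{p/q'}\min\{m,\lambda\}=\lambda^{(q-p)/q}\,m^p\min\big\{(m/\lambda)^{(q-p)/q},(\lambda/m)^{p/q}\big\}.$$
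Consequently,
$$\int_\Omega\sigma_r\min\{m,\lambda_j\}\,dx\le\omega(r)^{1/q}\lambda_j^{(q-p)/q}e_j.\tag{11}$$
Similarly, the identity $m=\lambda^{1-p}m^p(\lambda/m)^{p-1}$ gives
$$\int_{\{|\nabla w|>\lambda_j\}}|\nabla w|\,dx\le\lambda_j^{1-p}e_j.\tag{12}$$

Fix $\delta>0$ and define
$$r_j=\Big(\frac{\lambda_j^{1-p}e_j}{\delta}\Big)^{\frac1{n-1}}\ \text{ in case (a)},\qquad r_j=\frac1{\lambda_j}\ \text{ in case (b)}.$$
By (10) and $s\le(p-1)/2$, the ratios $r_{j+1}/r_j$ lie in a compact subinterval of $(0,1)$. Let $R_j$ be the right side of (11) for $r=r_j$. We claim that
$$\liminf_{j\to\infty}R_j=0.\tag{13}$$

In case (a), $r_j^\kappa\lambda_j^{q-p}=(e_j/\delta)^{(q-p)/(p-1)}$ and $q+\frac{q-p}{p-1}=\theta$. In case (b), $r_j^\kappa\lambda_j^{q-p}=1$ and $q=\theta$. So in both cases
$$R_j^q=c_\delta\,\frac{\omega(r_j)}{r_j^\kappa}\,e_j^\theta,$$
with $c_\delta>0$ independent of $j$. If (13) failed, we would have $(r_j^\kappa/\omega(r_j))^{1/\theta}\le Ce_j$ for all large $j$. Since $\omega$ is nondecreasing and $r_j/r_{j+1}$ is bounded, this would give
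$$\int_{r_{j+1}}^{r_j}\Big(\frac{r^\kappa}{\omega(r)}\Big)^{1/\theta}\frac{dr}r\le C\Big(\frac{r_{j+1}^\kappa}{\omega(r_{j+1})}\Big)^{1/\theta}\le Ce_{j+1}.$$
Summing over $j$ contradicts (D). This proves (13).

**Step 3: case (b).** Since $w$ is bounded, $|\nabla w_r|\le C/r$. Hence $|\nabla w_{r_j}|\le C\min\{m,\lambda_j\}$. Along a subsequence with $R_j\to0$, (11) shows that $\sigma_{r_j}|\nabla w_{r_j}|\to0$ in $L^1(\Omega)$. By (9), the corresponding functions $w_{r_j}$ satisfy (6) with $U=K(h+f)$.

**Step 4: case (a).** Given $\delta>0$, use (13) to choose $j$ with $r_j<\min\{\delta,r_*\}$ and $R_j<\delta$. Write $r=r_j$ and $\lambda=\lambda_j$. Tile $\mathbb R^n$ by closed cubes $Q$ of side $r$, and set
$$A_Q=\|\eta\|_\infty r^{-n}\int_{3Q\cap\{|\nabla w|>\lambda\}}|\nabla w|\,dx.$$
Then $m_r\le\lambda+A_Q$ on $Q$.

Call $Q$ *bad* if $A_Q>\lambda$. There are finitely many bad cubes. On a bad cube $|\nabla w_r|\le2A_Q$, so $w_r(Q)$ is a compact interval of length at most $2\sqrt n\,rA_Q$. Let $I$ be the union of these intervals. By (12) and the definition of $r_j$,
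$$|I|\le Cr^{1-n}\int_{\{|\nabla w|>\lambda\}}|\nabla w|\,dx\le C\delta,$$
where $C$ depends only on $n$ and $\eta$. Define
$$v=T\circ w_r,\qquad T(t)=\int_0^t\chi_{\mathbb R\setminus I}(\tau)\,d\tau,\qquad E=\{x\in\Omega:w_r(x)\in I\}.$$
The function $T$ is piecewise affine and $T(0)=0$. So $v$ is Lipschitz with compact support in $\Omega$, and
$$\nabla v=(1-\chi_E)\nabla w_r\ \text{ a.e.},\qquad\|v-w_r\|_\infty\le C\delta.$$
A point of $\Omega\setminus E$ lies in no bad cube, so $m_r\le2\min\{m,\lambda\}$ there. On $E$ we have $\nabla v=0$ a.e. Thus (8) and (11) give
$$b\cdot\nabla v\le K\big(h+\eta_r*f+2\sigma_r\min\{m,\lambda\}\big),\qquad\int_\Omega\sigma_r\min\{m,\lambda\}\,dx<\delta.\tag{14}$$

Carry out this construction with $\delta=1/k$, obtaining radii $\rho_k\to0$, functions $v_k$ and sets $E_k$. The majorants in (14) converge in $L^1(\Omega)$ to $K(h+f)$. It remains to show that $\nabla v_k\to\nabla w$.

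The functions $w_{\rho_k}-v_k$ tend to zero uniformly, and their gradients $\chi_{E_k}\nabla w_{\rho_k}$ are bounded in $L^p$. Hence these gradients tend to zero weakly in $L^p$. Since $\nabla w_{\rho_k}\to\nabla w$ strongly, also $\chi_{E_k}\nabla w\rightharpoonup0$. Testing with $|\nabla w|^{p-2}\nabla w$ gives $\int_{E_k}|\nabla w|^p\to0$. Therefore $\nabla v_k\to\nabla w$ in $L^p$, and (6) holds.

**Step 5: case (c).** Let $\psi=\eta_{1/2}*\eta_{1/4}*\cdots$. This is the density of $\sum_{i\ge1}2^{-i}X_i$, where the $X_i$ are independent with density $\eta$. It is smooth, supported in $P$, and satisfies $\psi_r=\eta_{r/2}*\psi_{r/2}$.

Put $v_k=\psi_{2^{-k}}*w$. For large $k$ we have $v_k\in C_c^\infty(\Omega)$ and
$$v_k=\eta_{2^{-k-1}}*v_{k+1},\qquad|\nabla v_k|\le C\min\{M|\nabla w|,2^k\}.$$
For $t\ge0$ we have $\sum_k2^{-k(q-p)}\min\{t,2^k\}^q\le Ct^p$. By the maximal theorem, the numbers
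$$d_k=2^{-k(q-p)}\int_\Omega(1+|\nabla v_k|^q)\,dx$$
are therefore summable.

Let $F_N(x,\xi)=\min_z\{F(x,z)+N|\xi-z|\}$. This function is convex and $N$-Lipschitz in $\xi$, vanishes at $\xi=0$, and increases to $F$ as $N\to\infty$. Comparison with $z=0$ shows that a minimizing $z$ satisfies $|z|\le2|\xi|$. So $F_N$ satisfies (2) with $\alpha=q-p$ and constant $2^qL$.

By Jensen's inequality,
$$F_N(x,\nabla v_k(x))\le\int_\Omega\eta_{2^{-k-1}}(x-y)\,F_N(x,\nabla v_{k+1}(y))\,dy.$$
Use (2) to replace $F_N(x,\cdot)$ by $F_N(y,\cdot)$ on the right, and integrate in $x$:
$$\int_\Omega F_N(x,\nabla v_k)\,dx\le\int_\Omega F_N(y,\nabla v_{k+1})\,dy+Cd_{k+1},$$
with $C$ independent of $N$ and $k$.

Since $F_N$ is Lipschitz, $\int F_N(x,\nabla v_l)\to\int F_N(x,\nabla w)\le\mathcal F(w)$ as $l\to\infty$. Iterating the last inequality and then letting $N\to\infty$, we get
$$\mathcal F(v_k)\le\mathcal F(w)+C\sum_{l>k}d_l.$$
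By Scheffé's lemma, $F(\cdot,\nabla v_k)\to f$ in $L^1(\Omega)$. By (4), (6) holds with $U_k=h+F(\cdot,\nabla v_k)$. ∎

## 3. Proof of Theorem 1

Fix $k\in\mathbb N$ and define
$$G(x,\xi)=F(x,\xi)+k|\xi-\nabla u(x)|^p,\qquad J(z)=\int_\Omega G(x,z(x))\,dx,\qquad\mu=\inf_{v\in g+C_c^\infty(\Omega)}J(\nabla v).$$
We claim that $\mu\le\mathcal F(u)$.

The functional $J$ is finite, convex and continuous on $L^q(\Omega;\mathbb R^n)$. The open convex set $\{(z,t):t>J(z)\}$ is disjoint from the affine subspace $(\nabla g+\nabla C_c^\infty(\Omega))\times\{\mu\}$. By the Hahn–Banach theorem, some closed hyperplane contains the subspace and misses the open set. It is not vertical, since $J$ is finite everywhere. Hence there is a divergence-free $b\in L^{q'}(\Omega;\mathbb R^n)$ with
$$J(z)\ge\mu+\int_\Omega b\cdot(z-\nabla g)\,dx\qquad\text{for all }z\in L^q(\Omega;\mathbb R^n).\tag{15}$$

Let $(\xi_i)$ be dense in $\mathbb R^n$, and put
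$$h_0(x)=\sup_\xi\{b(x)\cdot\xi-G(x,\xi)\}=\sup_i\{b(x)\cdot\xi_i-G(x,\xi_i)\}.$$
The maximum over $i\le N$ is attained by a measurable simple function $z$. Inserting it in (15) and using monotone convergence gives
$$\int_\Omega h_0\,dx\le\int_\Omega b\cdot\nabla g\,dx-\mu.\tag{16}$$
Since $h_0\ge-G(\cdot,0)$, it follows that $h_0\in L^1(\Omega)$.

By (G), there is $\Lambda\ge1$ with $G(x,\xi)\le\Lambda(F(x,\xi)+1+|\nabla u(x)|^p)$. So $b/\Lambda$ satisfies (4) with $h=h_0/\Lambda+1+|\nabla u|^p$. The function $w=(u-g)/2\in W_0^{1,p}(\Omega)$ has finite energy, because
$$F(x,\nabla w)\le\tfrac12F(x,\nabla u)+\tfrac12F(x,-\nabla g).$$
Proposition 5 gives $\int b\cdot\nabla g\le\int b\cdot\nabla u$. With (16),
$$\mu\le\int_\Omega(b\cdot\nabla u-h_0)\,dx\le\int_\Omega G(x,\nabla u)\,dx=\mathcal F(u),$$
as claimed.

Thus there is $v_k\in g+C_c^\infty(\Omega)$ with
$$\mathcal F(v_k)+k\|\nabla v_k-\nabla u\|_p^p\le\mathcal F(u)+1/k.$$
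By Poincaré's inequality, $v_k\to u$ in $W^{1,p}(\Omega)$. Scheffé's lemma gives $F(\cdot,\nabla v_k)\to F(\cdot,\nabla u)$ in $L^1(\Omega)$. ∎

## 4. Proof of Theorem 2

The hypotheses imply that $\Phi(x,t)\le Ct$ for $t\le1$, and that $\Phi(x,t+t')\le C(\Phi(x,t)+\Phi(x,t'))$. Define
$$F(x,\xi)=\int_0^{|\xi|}\sup_{\tau\in\mathbb Q\cap(0,t]}\frac{\Phi(x,\tau)}\tau\,dt.$$
This function is radial and convex, and
$$L^{-2}\Phi(x,|\xi|)\le\Phi(x,|\xi|/4)\le F(x,\xi)\le L\,\Phi(x,|\xi|).$$
For the middle inequality, use $t\ge|\xi|/2$ and a rational $\tau\in[|\xi|/4,|\xi|/2]$. Thus $F$ satisfies (G) and (M), and Theorem 1(a) or (b) applies.

Let $\Omega$ be admissible and let $u\in g+W_0^{1,p}(\Omega)$ have finite energy. Take $v_k$ from Theorem 1, passing to a subsequence so that $\nabla v_k\to\nabla u$ a.e. Then
$$\Phi(x,|\nabla v_k|)+\Phi(x,|\nabla v_k-\nabla u|)\le C\big(F(x,\nabla v_k)+F(x,\nabla u)\big),$$
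and the right side converges in $L^1(\Omega)$. Generalized dominated convergence and Fatou's lemma give
$$\int_\Omega\Phi(x,|\nabla v_k-\nabla u|)\,dx\to0,\tag{17}$$
$$\inf_{v\in g+C_c^\infty(\Omega)}\int_\Omega\Phi(x,|\nabla v|)\,dx\le\int_\Omega\Phi^+(x,|\nabla u|)\,dx,\tag{18}$$
where $\Phi^+(x,t)=\lim_{t'\downarrow t}\Phi(x,t')$.

*Proof of (i).* The statement for $W_0^{1,p}(\Omega)$ follows from (17) with $g=0$.

On $\mathbb R^n$, the truncations (5) of $u$ converge to $u$ in the sense of (3), by dominated convergence. So we may assume that $u$ is bounded and vanishes outside a set $E$ of finite measure. Take $\zeta_R\in C_c^\infty(B_{2R};[0,1])$ with $\zeta_R=1$ on $B_R$ and $|\nabla\zeta_R|\le2/R$. For large $R$,
$$\int\Phi(x,|\nabla(u-\zeta_Ru)|)\,dx\le C\int_{|x|>R}\Phi(x,|\nabla u|)\,dx+\frac{C|E|\,\|u\|_\infty}R.$$
The right side tends to zero, and $\zeta_Ru\to u$ in $W^{1,p}$. Finally, approximate $\zeta_Ru$ in $\Omega=B_{2R}$.

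*Proof of (ii).* We remove the right limit in (18) by a variant of the contraction argument of [10]. Let $\Omega'\Subset\Omega$ be open, and take $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $\Omega'$. Choose $0<\delta<1$ with $2\delta\|\nabla\zeta\|_\infty\le1$, and set
$$\tilde u=u-\delta\zeta\arctan u\in g+W_0^{1,p}(\Omega).$$
Almost everywhere $|\nabla\tilde u|\le|\nabla u|+1$. At a.e. point of $\Omega'$, either $|\nabla\tilde u|<|\nabla u|$ or both gradients vanish. Since $\Phi^+(x,0)=0$,
$$\int_\Omega\Phi^+(x,|\nabla\tilde u|)\,dx\le\int_{\Omega'}\Phi(x,|\nabla u|)\,dx+C\int_{\Omega\setminus\Omega'}\big(1+\Phi(x,|\nabla u|)\big)\,dx.$$
Apply (18) to $\tilde u$, let $\Omega'\uparrow\Omega$, and take the infimum over $u$. ∎

## 5. Proof of Theorem 3

**Step 1: a summable sequence.** For $k\ge0$ let
$$\varepsilon_k=\big(2^{-k\kappa}/\omega(2^{-k})\big)^{1/\theta}.$$
The part of the integral in (D) over $[2^{-k-1},2^{-k}]$ is at least $c\,\varepsilon_k$. Hence $\sum\varepsilon_k<\infty$. We choose a summable majorant $e_k\ge\varepsilon_k$ that varies slowly.

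- If $p\ne n$, let $s=\frac12\min\{1,p-1,|p-n|\}$ and $e_k=\sum_j2^{-s|k-j|}\varepsilon_j$. Then $2^{-s}\le e_{k+1}/e_k\le2^s$.
- If $p=n$, then $(\varepsilon_k)$ is eventually nonincreasing, so $\tilde\varepsilon_k=\sup_{j\ge k}\varepsilon_j$ is summable. Let $e_k=\max_{j\le k}2^{(j-k)/2}\tilde\varepsilon_j$. Then $2^{-1/2}\le e_{k+1}/e_k\le1$.

Define
$$\begin{aligned}d&=n-1,&N_k&=2^{k(n-p)}e_k&&\text{if }p<n,\\ d&=1,&N_k&=\big(2^{k(p-n)}/e_k\big)^{1/(p-1)}&&\text{if }p\ge n.\end{aligned}$$
In both cases $N_{k+1}/N_k\ge1$ and $\sup_kN_{k+1}/N_k<2^d$.

**Step 2: a Cantor set.** Let $l_k=\lfloor\log_2(N_k/N_0)\rfloor$, so that $0\le l_k-l_{k-1}\le d$. Choose $D_k\subset\{0,1\}^d$ with $2^{l_k-l_{k-1}}$ elements, and let
$$S=\Big\{\sum_{k\ge1}2^{-k}z_k:\ z_k\in D_k\Big\}\subset[0,1]^d,\qquad\varrho=\operatorname{dist}(\cdot,S).$$
Let $\nu$ be the probability measure on the compact set $S$ obtained by choosing the digits $z_k$ independently and uniformly.

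The first $k$ digits determine one of $2^{l_k}\approx N_k$ equally likely dyadic cubes of side $2^{-k}$. Therefore
$$\nu\big(\overline B(z,2^{-k})\big)\lesssim N_k^{-1}\ \text{ for all }z,\qquad|\{\varrho\le2^{-k}\}|\lesssim N_k2^{-kd}.\tag{19}$$
In particular, $S$ is a Lebesgue null set in $\mathbb R^d$.

**Step 3: a competitor and a family of curves.** Write $x=(x',t)\in\mathbb R^{n-1}\times\mathbb R$, and let $\Omega=\{|x'|<n+2\}\times(-2,2)$. We construct a closed set $Z$, which determines $a$, together with objects having the following properties.

- **(A)** A bounded function $u$ that is locally Lipschitz outside a compact set $\Sigma\subset\Omega$ with $\mathcal H^{n-1}(\Sigma)=0$. It is locally constant outside $Z$, and $\int_\Omega|\nabla u|^p<\infty$.
- **(B)** A random curve $\Gamma(t)=(\gamma(t),t)\in\overline\Omega$, $|t|\le2$, with $\gamma$ $1$-Lipschitz and $u(\Gamma(2))-u(\Gamma(-2))\ge1$. For a.e. $t$, the point $\gamma(t)$ has a probability density $\varphi(\cdot,t)$. The points $\gamma(\pm2)$ have bounded densities. Finally,
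$$\mathcal I:=\int_{\{\varphi>0\}}\varphi\,(\varphi/a)^{1/(q-1)}\,dx<\infty.$$

Below, $X$ is uniformly distributed in the unit ball of $\mathbb R^{n-1}$.

*The case $p\ge n$.* Let $V(t)=\nu((-\infty,t])$ and $r=|x'|$. Define
$$Z=\{\varrho(t)\le r\},\qquad\Sigma=\{0\}\times S,\qquad u(x',t)=\frac1{2r}\int_{t-r}^{t+r}V(\tau)\,d\tau,\qquad u(0,t)=V(t).$$
Then $u$ is locally constant outside $Z$ and locally Lipschitz where $r>0$. Differentiation gives $|\nabla u|\le r^{-1}\nu([t-r,t+r])$, so $\int_{\mathbb R}|\nabla u|\,dt\le2$. For $2^{-k-1}<r\le2^{-k}$, (19) gives $|\nabla u|\lesssim2^k/N_k$. Hence
$$\int_\Omega|\nabla u|^p\,dx\lesssim1+\sum_k2^{-k(n-1)}\Big(\frac{2^k}{N_k}\Big)^{p-1}=1+\sum_ke_k<\infty.$$

Take $\gamma(t)=\frac12\varrho(t)X$. Since $\varrho(\pm2)\ge1$, the endpoint densities are bounded. Also $u(\Gamma(2))=1$ and $u(\Gamma(-2))=0$. For $t\notin S$,
$$\varphi(x',t)=c\,\varrho(t)^{1-n}\chi_{\{r<\varrho(t)/2\}}.$$
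The function $\varrho(t)-r$ is $2$-Lipschitz and nonpositive on $Z$. So $a\ge\omega(\varrho(t)/4)$ where $\varphi>0$. Split the $t$-integral into the sets $\{2^{-k-1}<\varrho\le2^{-k}\}$. By (19) and the doubling of $\omega$,
$$\mathcal I\lesssim1+\sum_kN_k2^{-k}\Big(\frac{2^{k(n-1)}}{\omega(2^{-k})}\Big)^{\frac1{q-1}}=1+\sum_k\Big(\frac{\varepsilon_k^p}{e_k}\Big)^{\frac1{p-1}}\le1+\sum_ke_k<\infty.$$
The equality uses $(n-1)\big(\frac1{p-1}-\frac1{q-1}\big)=\frac\kappa{q-1}$ and $\frac\theta{q-1}=\frac p{p-1}$.

*The case $p<n$.* Define
$$Z=\{2|t|\le\varrho(x')\},\qquad\Sigma=S\times\{0\},\qquad u(x',t)=\frac{2t}{\max\{2|t|,\varrho(x')\}}\ \text{ outside }\Sigma.$$
Then $u=\operatorname{sgn}t$ outside $Z$, and $|\nabla u|\lesssim\chi_Z/\varrho(x')$ a.e. By (19),
$$\int_\Omega|\nabla u|^p\,dx\lesssim\int_{|x'|<n+2}\varrho^{1-p}\,dx'\lesssim1+\sum_kN_k2^{-k(n-p)}=1+\sum_ke_k<\infty.$$

Take $\gamma(t)=Y+|t|X$, where $Y$ has law $\nu$ and is independent of $X$. Then $u(\Gamma(\pm2))=\pm1$, and for $t\ne0$,
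$$\varphi(x',t)=c\,|t|^{1-n}\nu\big(B(x',|t|)\big).$$
Where $\varphi>0$ we have $\varrho(x')\le|t|$. The function $2|t|-\varrho(x')$ is $3$-Lipschitz and nonpositive on $Z$, so $a\ge\omega(|t|/3)$ there. Splitting dyadically in $|t|$ gives
$$\mathcal I\lesssim1+\sum_k2^{-k}\Big(\frac{2^{k(n-1)}}{N_k\,\omega(2^{-k})}\Big)^{\frac1{q-1}}=1+\sum_k\Big(\frac{\varepsilon_k^q}{e_k}\Big)^{\frac1{q-1}}\le1+\sum_ke_k<\infty.$$

This proves (A) and (B) in both cases.

**Step 4: conclusion.** Almost every line parallel to a coordinate axis misses $\Sigma$. So (A) implies $u\in W^{1,p}(\Omega)$. Moreover $a|\nabla u|^q=0$ a.e., since $a=0$ on $Z$ and $\nabla u=0$ outside $Z$.

Define
$$\ell(v)=\mathbb E\big[v(\Gamma(2))-v(\Gamma(-2))\big].$$
The endpoint densities are bounded. By the trace theorem, $\ell$ is a continuous linear functional on $W^{1,1}(\Omega)$ that depends only on boundary values. By (B), $\ell(u)\ge1$.

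For $v\in C^1(\overline\Omega)$, integration along $\Gamma$ and Hölder's inequality give
$$|\ell(v)|\le2\int_\Omega|\nabla v|\,\varphi\,dx\le2\,\mathcal I^{1/q'}\Big(\int_\Omega a|\nabla v|^q\,dx\Big)^{1/q}.\tag{20}$$
Since $a$ is bounded, the inequality between the outer terms extends by density to all $v\in W^{1,q}(\Omega)$.

Choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $\Sigma$. For $\Lambda>0$, the function $g=\Lambda(1-\zeta)u$ is Lipschitz on $\overline\Omega$. The competitor $\Lambda u\in g+W_0^{1,p}(\Omega)$ has energy $\Lambda^p\int_\Omega|\nabla u|^p$. On the other hand, every $v\in g+W_0^{1,q}(\Omega)$ has $\ell(v)\ge\Lambda$, so by (20) its energy is at least $c\Lambda^q$. For large $\Lambda$, the first equality in (1) fails.

Finally, $\Lambda\zeta u=\Lambda u-g$ has compact support in $\Omega$ and finite energy. Suppose that $\phi_k\in C_c^\infty(\mathbb R^n)$ approximated it in the sense of (3). Then $v_k=g+\phi_k\in W^{1,q}(\Omega)$ would converge to $\Lambda u$ in $W^{1,p}(\Omega)$, so that $\ell(v_k)\to\Lambda\ell(u)>0$. At the same time,
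$$\int_\Omega a|\nabla v_k|^q\,dx=\int_\Omega a|\nabla v_k-\Lambda\nabla u|^q\,dx\to0.$$
This contradicts (20). ∎
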